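\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Defn}[Lem]{Definition}
\newtheorem{Rk}[Lem]{Remark}

\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\hilb}{Hilb}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\hV}{\widehat{V}}

\title[Lagrangian correspondences between symmetric products]{The range of K\"ahler classes for Lagrangian correspondences between symmetric products}
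\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perutz associated with a circle on a surface of genus $g$ a circle-fibred Lagrangian correspondence between the $n$th and $(n-1)$st symmetric products before and after surgery, for K\"ahler classes $s\eta+t\theta$ with $s,t>0$. For non-separating circles and $n\geq2$, we construct it for all K\"ahler forms with $t>0$ and $s+t>0$.

We then prove converses. If $n\geq g$ and $t\leq0$, there is no two-sided, non-separating correspondence of this shape at all. If $g\leq 2n-1$, our two inequalities describe exactly the K\"ahler classes to which Perutz's correspondence can be deformed. We also prove the commutativity and cancellation relations for these correspondences.
\end{abstract}

\maketitle

\section{Introduction}

Surgery on a non-separating circle $L$ turns a closed, connected Riemann surface $\Sigma$ of genus $g$ into a surface $\bar\Sigma$ of genus $g-1$. Perutz \cite[Theorem A]{P1} found a symplectic counterpart of this operation for
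\[ M=\sym^n(\Sigma),\qquad \bar M=\sym^{n-1}(\bar\Sigma). \]
It consists of a closed hypersurface $V\subset M$ and a circle bundle $\rho\colon V\to\bar M$ whose graph is Lagrangian for $\omega\oplus-\bar\omega$. We call any such pair $(V,\rho)$ a \emph{circle correspondence}. Perutz's example is the vanishing cycle of a relative Hilbert scheme, and it supplies the boundary conditions for his Lagrangian matching invariants. A circle correspondence will be called \emph{standard} if it can be joined to such a vanishing cycle by a smooth family of circle correspondences, along which the complex structures, the symplectic forms and their classes may all vary.

In Perutz's theorem, $\omega$ and $\bar\omega$ are K\"ahler forms in the classes $s\eta+t\theta$ with $s,t>0$. Here $\eta$ is dual to the divisor of tuples containing a given point, and $\theta$ is pulled back from the theta divisor. Two parts of the K\"ahler cone are left out. The part $t\leq0$ contains the class $\eta$ of Heegaard Floer theory. The part $s\leq0$ contains the metric induced from the Jacobian whenever the Abel--Jacobi map is an embedding.

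These two parts behave differently. We show that the hypothesis $s>0$ can be relaxed to $s+t>0$ (Theorem A), and that the hypothesis $t>0$ is forced (Theorem B). Together the two theorems give the following.

\begin{Cor}\label{main}
Let $n\geq2$, $g\geq1$ and $(s,t)\in\R^2$. Let $\omega$ and $\bar\omega$ be K\"ahler forms on $M$ and $\bar M$ in the classes $s\eta+t\theta$.
\begin{enumerate}
\item If $n\geq g$, a circle correspondence with $V$ two-sided and non-separating exists if and only if $t>0$.
\item If $g\leq2n-1$, a standard circle correspondence exists if and only if $t>0$ and $s+t>0$.
\item If $g$ is arbitrary and $s+t>0$, a standard circle correspondence exists if and only if $t>0$.
\end{enumerate}
\end{Cor}

The main work is in (1), where $V$ need have no relation to any degeneration. Our methods also give Theorem C, which proves the commutativity conjecture \cite[Conjecture 3.19]{P1} for circles with connected complement, together with the other Cerf relations.

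\subsection{Relation to symplectic sums}
In \cite[Section 3]{P2}, Perutz presents $M$ as the self-sum of a blow-up of $\sym^n(\bar\Sigma)$, and computes that the weight of the blow-up is $t$. That standard correspondences need $t>0$ is a short step from this. He also asks there whether handleslides are Hamiltonian at $t=0$. Theorem B rules out his method in that class, but says nothing about the tori themselves.

The operators that we use for arbitrary $V$ are modelled on Seidel's representation \cite{Se1}. For $g=1$ the obstruction is akin to Polterovich's bounds for Hamiltonian fibrations \cite{Po}. Gluing many copies of the complement of a non-separating hypersurface is a device used in contact topology in \cite{ABW}. For the K\"ahler cones of symmetric products see \cite{Ko,Mu,Pa,Ro}.

\subsection{Relation to Floer field theory}
Lekili and Perutz \cite{LP} have announced that, for punctured surfaces, the sequence of correspondences attached to a three--manifold is independent of the Morse function up to quasi-isomorphism, and that iterated vanishing cycles are Hamiltonian isotopic to Heegaard tori. Accounts are given in \cite{Au,We}; we know of no published proof. The shape of Theorem C is due to their programme. Our contribution to it is a proof, for closed surfaces, every $n$ and all $s,t>0$. The use of two nodes for commutativity and of a cusp for cancellation follows Seidel and Smith \cite{SS}.

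\subsection{Outline of the argument}
Suppose $V$ exists with $t\leq0$, and pass to the infinite cyclic cover of $M$ dual to $V$. Counting holomorphic cylinders between consecutive lifts of $V$ gives an operator on $H^*(\bar M)$. For reasons of area it cannot raise degree. Far out in the cover, we change the symplectic form by an exact form so that standard hypersurfaces appear. Their operator can be computed, and it does raise degree. Comparing high powers of the two operators gives a contradiction.

\subsubsection*{Further directions}
For $n<g$ the standard operator is nilpotent, and we do not know whether a non-standard $V$ can exist with $t\leq0$. We also leave open the range $g\geq2n$, $s+t\leq0$, where the K\"ahler cone itself is not known in general. Separating circles, which are allowed in \cite{P1}, are not treated.

\subsubsection*{Navigation}
Section 2 contains general symplectic preliminaries. Theorems A, B and C open Sections 3, 4 and 5. An appendix proves a positivity lemma needed in Section 4.

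\section{Picard--Lefschetz theory for taming forms}

Call a closed two--form on a complex manifold \emph{positive} if it tames the complex structure. This condition is open and convex, and passes to complex submanifolds. Suppose a fixed class has a positive representative on each member of a smooth path of compact complex manifolds. A partition of unity then joins any positive representatives at the two ends by a path of such forms, and Moser's lemma makes them symplectomorphic.

A \emph{fibred correspondence} from $(M,\omega)$ to $(\bar M,\bar\omega)$ is a closed submanifold $V\subset M$ with a fibre bundle $\rho\colon V\to\bar M$ whose graph $\hV$ is Lagrangian. Two fibred correspondences always have an embedded composite, which is again fibred.

\subsection{Vanishing cycles}
A \emph{nodal degeneration} is a proper holomorphic map $\pi\colon\X\to\Delta$ from a complex manifold to a disc, whose critical set $S$ lies over $0$, and which has the local form $xy$ along $S$. Its fibres are written $X_b$. The next lemma is that of \cite[Section 2]{P1} and \cite[Lemma 1.13]{Se2}, with taming in place of compatibility.

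\begin{Lem}\label{vc}
Let $\Omega$ be a positive form on $\X$ and let $\epsilon\neq0$. The points of $X_\epsilon$ whose parallel transport along the ray to $0$ converges to $S$ form a circle correspondence $(V,\rho)$ from $X_\epsilon$ to $S$. It bounds a disc bundle $W\to S$ in $\X$ on which $\Omega$ is pulled back from $S$. Both depend smoothly on parameters. The transport moves points a distance $O(|\epsilon|^{1/2})$.
\end{Lem}

\begin{proof}
We may take $\epsilon>0$. Define $v$ by $\Omega(v,\cdot)=-d\imag\pi$. This vector field is horizontal, preserves $\imag\pi$ and vanishes exactly on $S$. Moreover
\[ d\real\pi\,(v)=d\imag\pi\,(Jv)=-\Omega(v,Jv)\leq-c|v|^2 . \]
The same inequality for the linearisation at a point of $S$ shows that $\real(xy)$ is a strict Lyapunov function on the normal space. So the normal linearisation has no imaginary eigenvalues, and, being Hamiltonian, it has a two-dimensional stable space. By the stable manifold theorem \cite{HPS}, the stable set of $S$ is a smooth plane bundle over $S$, depending smoothly on parameters. Let $W$ be its part over $[0,\epsilon]$. On $W$ the flow preserves $\Omega$ and converges in $C^1$ to the projection, so $\Omega|W$ is a pullback.

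Finally, $|v|$ is comparable to $|d\pi|$, and $|d\pi|\geq c'|\pi|^{1/2}$. Hence a trajectory has length at most a constant times $\int_0^\epsilon b^{-1/2}\,db$.
\end{proof}

The last constant depends only on $c'$, the size of $\Omega$ and its taming constant.

\subsection{Product models}

\begin{Lem}\label{product}
Let $S$ be a compact complex submanifold of $\X$. Let $\phi$ be a smooth map from a neighbourhood of $S$ to $\C^m$, with zero set $S$, whose derivative along $S$ is complex-linear and onto. Then there is a retraction $\kappa$ such that $(\kappa,\phi)$ identifies a neighbourhood of $S$ with the product of $S$ and a ball. Any positive form $\Omega$ can be changed, by the derivative of a one--form supported near $S$, into a positive form which near $S$ equals
\[ \Omega'=\kappa^*(\Omega|S)+\phi^*\omega_{\C^m}. \]
\end{Lem}

\begin{proof}
Let $\kappa$ be the projection of a tubular neighbourhood built from a complex complement to $TS$. Then $(\kappa,\phi)$ has invertible complex-linear derivative along $S$. So it is a diffeomorphism near $S$, and $\Omega'$ is positive near $S$. By the relative Poincar\'e lemma, $\Omega'-\Omega=d\gamma$ with $|\gamma|\leq C|\phi|$. For a cut-off function $\chi$ of $|\phi|$,
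\[ \Omega+d(\chi\gamma)=(1-\chi)\Omega+\chi\Omega'+d\chi\wedge\gamma . \]
A logarithmic cut-off makes $|\phi|\,|d\chi|$ as small as we like, and this form is then positive.
\end{proof}

Let $(V,\rho)$ be a circle correspondence with $\rho$ a trivial bundle. By the coisotropic neighbourhood theorem, $V$ has a neighbourhood which is the symplectic product of $\bar M$ and an annulus. Opening $M$ along $V$ and collapsing the fibres of $\rho$ gives the \emph{cut} $M_V$ \cite{Le}. It is a closed symplectic manifold containing two disjoint copies $Z_\pm$ of $\bar M$ with trivial normal bundles. Symplectic sum reverses the operation.

\begin{Lem}\label{cut}
In Lemma \ref{vc}, suppose that a neighbourhood of $S$ is identified with one in $S\times\C^2$ so that $\pi=xy$ and $\Omega$ is the product form. Then, for small $\epsilon>0$,
\[ V=S\times\{xy=\epsilon,\ |x|=|y|\}, \]
and the cut of $X_\epsilon$ along $V$ is the normalisation of $X_0$ with the pullback of $\Omega$.
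\end{Lem}

\begin{proof}
Where $xy>0$, the direction of transport is $-(\bar y,\bar x)$. So transport preserves the $S$ coordinate, the function $\mu=\frac12(|x|^2-|y|^2)$ and the angle $\varphi=\arg x=-\arg y$. Its limit sends $(\mu,\varphi)$ to $(\sqrt{2\mu}\,e^{i\varphi},0)$ if $\mu\geq0$, and to $(0,\sqrt{-2\mu}\,e^{-i\varphi})$ if $\mu\leq0$. These are the charts which define the cut. On $X_\epsilon\setminus V$ the limit is a symplectomorphism onto $X_0\setminus S$.
\end{proof}

\section{Existence of the correspondences}

\begin{ThmA}
Let $n\geq2$ and let $L\subset\Sigma$ be a non-separating circle. Give $\Sigma$ and $\bar\Sigma$ any complex structures, and let $\omega$, $\bar\omega$ be K\"ahler forms on $M$, $\bar M$ in the classes $s\eta+t\theta$. If
\[ t>0\quad\text{and}\quad s+t>0, \]
then there is a standard circle correspondence from $(M,\omega)$ to $(\bar M,\bar\omega)$. Its circle bundle is trivial, and $V$ is two-sided and non-separating.
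\end{ThmA}

Throughout we put $r=n+1-g$. We use Macdonald's results \cite{Mac}: $H^1(M)=H^1(\Sigma)$; for $n\geq2$ the group $\Lambda^2H^1$ injects into $H^2(M)$; $\theta=\sum\alpha_i\beta_i$ for any symplectic basis of $H^1$; and
\begin{equation}\label{mac}
c_1(M)=r\eta-\theta,\qquad \int_M\eta^{n-k}\theta^k=g(g-1)\cdots(g-k+1).
\end{equation}
A pencil of degree $n$ on $\Sigma$ is a line in $M$ on which $\eta=1$ and $\theta=0$. From Brill--Noether theory \cite[Chapter V]{ACGH} we use that such pencils always exist if $g\leq2n-2$. A general curve has none if $g>2n-2$, and finitely many, with bijective Petri maps, if $g=2n-2$.

\subsection{Hilbert schemes of curves with nodes and cusps}
Theorems A and B need only one node, but the general case will be used in Section 5. Let $C$ be an integral projective curve of arithmetic genus $g$ whose singular points $c_1,\dots,c_k$ are nodes or ordinary cusps. Let $\widetilde C$ be its normalisation and $\mathfrak c$ the conductor. Let $\E_i\to B_i$ be the family of plane cubics
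\[ y^2=x^3+x^2+b\quad\text{(for a node)},\qquad y^2=x^3+ax+b\quad\text{(for a cusp)}, \]
over a small polydisc. Its total space is smooth. Choose a deformation $\mathcal C\to B=\prod B_i$ of $C$ which near $c_i$ is pulled back from $\E_i$, and a section $z$ through smooth points. Put
\[ \pi\colon\X=\hilb^n(\mathcal C/B)\to B, \]
and let $S\subset X_0$ be the set of subschemes $D$ whose ideal $I_D$ is non-invertible at every $c_i$. We shrink $B$ whenever convenient.

\begin{Prop}\label{local}
The space $\X$ is smooth, and $D'\mapsto\mathfrak c\cdot\OO(-D')$ identifies $\sym^{n-k}(\widetilde C)$ with $S$. Near $S$ there is a smooth map $\phi\colon\X\to\prod\E_i$ over $B$ which, in holomorphic coordinates centred at $(c_1,\dots,c_k)$, satisfies the hypotheses of Lemma \ref{product}. The point $\phi_i(D)$ is singular in its fibre exactly when $I_D$ is non-invertible somewhere near $c_i$.
\end{Prop}

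\begin{proof}
Let $N_i^\sigma$ be the neighbourhood $\{|x|^2+|y|^2<\sigma^2\}$ of $c_i$, in either $\mathcal C$ or $\E_i$. Fix small $\sigma_0<\sigma_1$. For $\sigma_0<\sigma<\sigma_1$, let $U^\sigma$ be the open set of subschemes which miss every $\partial N_i^\sigma$. These sets cover $\X$. A subscheme in $U^\sigma$ splits into the pieces $D\cap N_i^\sigma$ and a remainder supported at smooth points. So $U^\sigma$ is locally a fibre product of Hilbert schemes of the $\E_i$ and a relative symmetric product of smooth curves.

By \cite[Section 8]{AK}, the family $\E_i$ is its own compactified Jacobian, and for $m\geq1$ the Abel map $\hilb^m(\E_i/B_i)\to\E_i$ is a smooth morphism. This map extends summation in the group law, and its value is a singular point exactly when the ideal is non-invertible. Applying it to $D\cap N_i^\sigma$, where this is non-empty, gives a holomorphic map $\phi_i^\sigma$. It follows that
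\begin{itemize}
\item[$(*)$] locally on $\X$, the map $\pi$ is the product of a constant map on a polydisc and, for each $i$, either $\E_i\to B_i$ or the identity of $B_i$.
\end{itemize}
In particular $\X$ and $S$ are smooth. A non-invertible ideal at a node or cusp is a module over the normalisation, so it lies in the conductor. Hence $\sym^{n-k}(\widetilde C)\to S$ is a holomorphic bijection of manifolds, and so an isomorphism.

It remains to patch the $\phi_i^\sigma$ near $S$. Let $G=\C^*$ for a node and $G=\C$ for a cusp. Then $G$ acts on $\E_i$ by fibrewise translations, fixing $c_i$: take the flow of the invariant vector field, scaled in the nodal case to have period $2\pi i$ around the vanishing circle. The orbit of the origin $o$ identifies $G$ with the smooth locus of the central fibre. So there is a holomorphic map $\psi\colon\E_i\setminus N_i^{\sigma_0}\to G$ with $w=\psi(w)\cdot o$. For $\sigma<\sigma'$,
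\[ \phi_i^{\sigma'}=g^{\sigma\sigma'}\cdot\phi_i^\sigma,\qquad g^{\sigma\sigma'}(D)=\prod_{w\in D\cap(N_i^{\sigma'}\setminus N_i^{\sigma})}\psi(w). \]

On the central fibre, $\psi$ extends continuously from $N_i^{\sigma_1}\setminus N_i^{\sigma_0}$ to $C\setminus N_i^{\sigma_0}$, with constant value near the other $c_j$. For a cusp this holds because $G$ is contractible. For a node it holds because the winding numbers on the two boundary circles cancel and $\widetilde C$ is connected. The products of this extension over the points of $D$ outside $N_i^\sigma$ split the cocycle $g^{\sigma\sigma'}$ continuously over $S$.

The principal $G$--bundle defined by the cocycle is therefore smoothly trivial near $S$. That is, there are smooth maps $f^\sigma$ to $G$ with $f^\sigma=f^{\sigma'}g^{\sigma\sigma'}$. Put $\phi_i=f^\sigma\cdot\phi_i^\sigma$. Because $G$ fixes $c_i$, the derivative of $f^\sigma$ does not contribute to that of $\phi_i$ along $S$. So $d\phi$ is complex-linear and onto there.
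\end{proof}

\subsection{K\"ahler classes}
For a line bundle $F$ on $\mathcal C$ or $C$, let $F^{[n]}$ be the bundle with fibres $H^0(F|_D)$. For a smooth point $w$, let $\delta_w$ be the divisor of subschemes containing $w$. On $\X$ put
\[ \HH=\OO(\delta_z),\qquad \K=\det\omega_{\mathcal C/B}^{[n]},\qquad \eta=c_1(\HH),\qquad\theta=c_1(\K)+r\eta . \]
On a smooth fibre $\K$ is the canonical bundle, so by \eqref{mac} these classes extend the usual ones. For smooth curves the nefness of $\theta-\eta$ in case (b) below is known; see \cite{Mu}.

\begin{Lem}\label{ample}
The class $s\eta+t\theta$ contains a K\"ahler form on $\X$ in each of the following cases, in which we allow $k=0$:
\begin{itemize}
\item[(a)] $s>0$ and $t>0$;
\item[(b)] $t>0$, $s+t>0$, and $H^0(\omega_C)\to H^0(\omega_C|_D)$ is onto for every $D\subset C$ of length $n$.
\end{itemize}
\end{Lem}

\begin{proof}
We work first on $X_0$. Twisting $F$ by a smooth point $w$ twists $\det F^{[n]}$ by $\OO(\delta_w)$, and all the $\delta_w$ are cohomologous. Hence
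\[ c_1(\det F^{[n]})=\theta+(\deg F-n-g+1)\eta . \]
For $\deg F$ large, $D\mapsto H^0(F|_D)$ embeds $X_0$ in a Grassmannian. So $\theta+N\eta$ is ample for all large $N$. To see that $s\eta+t\theta$ is ample, it is now enough to show that $\theta$ is nef in case (a) and that $\theta-\eta$ is nef in case (b). For this it suffices to find, for each $D$, a line bundle $F$ of degree $n+g-1$, respectively $n+g-2$, such that $H^0(F)\to H^0(F|_D)$ is bijective. The determinant of evaluation is then a section of $\det F^{[n]}$ which is non-zero at $D$.

In case (a), $\chi(F\otimes I_D)=0$. Suppose $h^0(F\otimes I_D)=h^1(F\otimes I_D)>0$. By Serre duality, twisting by a general point lowers $h^1$ and leaves $h^0$ unchanged. Twisting by minus a general point then lowers $h^0$. Repeating this, we make both vanish.

In case (b), $H^0(\omega_C\otimes I_D)$ has dimension $g-n$. Take $F=\omega_C(-w_1-\dots-w_{g-n})$ for general points $w_j$. Then $H^0(F\otimes I_D)=0$ and $h^0(F)\geq n$, as required.

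An ample line bundle on $X_0$ which extends to $\X$ is relatively ample over a smaller base. Adding a large multiple of $i\partial\bar\partial|\pi|^2$ to a fibrewise Fubini--Study form gives a K\"ahler form in its class. Real $(s,t)$ follow by convexity.
\end{proof}

By Serre duality, the condition on $D$ in (b) says that $\mathrm{Hom}(I_D,\OO_C)=\C$. For a smooth curve it holds for all $D$ exactly when there is no pencil of degree $n$.

\subsection{Proof of Theorem A}
If $s>0$, let $C$ be any integral curve of arithmetic genus $g$ with one node.

If $s\leq0$, then $\Sigma$ has no pencil of degree $n$ and $\bar\Sigma$ has none of degree $n-1$, because a pencil would have area $s$. In particular $g\geq2n-1$. Let $\widetilde C$ be a general curve of genus $g-1\geq2n-2$. It has no pencil of degree $n-1$, and only finitely many of degree $n$. Choose distinct points $p,q$ which do not lie on a common member of any of these pencils, and glue them to form $C$.

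We check (b) for this curve. A non-scalar homomorphism $I_D\to\OO_C$ is a non-constant rational function $f$. If $I_D$ is invertible, then $1$ and $f$ are sections of $I_D^{-1}$, and some combination of them vanishes at the node. This gives a pencil of degree $n$ on $\widetilde C$ with a member containing $p+q$. If instead $I_D=\mathfrak c\cdot\OO(-D')$, then $fI_D\subset\mathfrak c$, so $D'$ moves in a pencil of degree $n-1$. Both are excluded.

In either case Lemma \ref{ample} gives a K\"ahler form on $\X$ in the class $s\eta+t\theta$. It restricts to the class $s\eta+t\theta$ on $S$; this follows from \eqref{classes} below. Its vanishing cycle is a circle correspondence from $\sym^n(C_\epsilon)$ to $\sym^{n-1}(\widetilde C)$. By Lemmas \ref{vc}--\ref{cut} and Proposition \ref{local}, it is isotopic to a trivial circle bundle whose cut is the normalisation of $X_0$. That normalisation, described in Section \ref{stdcut}, is connected, so $V$ is non-separating.

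Identify $\Sigma$ with $C_\epsilon$ so that $L$ is the vanishing circle, and $\bar\Sigma$ with $\widetilde C$. We join these complex structures to the given ones by paths along which $s\eta+t\theta$ stays K\"ahler. If $s>0$, any paths will do. If $s\leq0$, we use paths of curves with no pencil of degree $n$, respectively $n-1$, and apply Lemma \ref{ample}(b). Such paths exist because these curves form the complement of a proper closed analytic subset of Teichm\"uller space. Moser's lemma now carries the vanishing cycle to the required correspondence.\qed

\section{Obstructions from cyclic covers}

\begin{ThmB}
Let $n\geq2$, and let $\omega$, $\bar\omega$ be K\"ahler forms on $M$, $\bar M$ in the classes $s\eta+t\theta$. Let $(V,\rho)$ be a circle correspondence between them.
\begin{enumerate}
\item If $n\geq g$ and $V$ is two-sided and non-separating, then $s>0$ and $t>0$.
\item If $(V,\rho)$ is standard, then $t>0$. If in addition $g\leq2n-1$, then $s+t>0$.
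\end{enumerate}
\end{ThmB}

\begin{Rk}
The excluded classes do occur. Lemma \ref{cone} gives K\"ahler classes with $t\leq0$ for all $n\geq2$ and $g\geq1$. On the symmetric square of a very general curve of genus $3$, the class $\theta-c\eta$ is K\"ahler for $0\leq c<6/5$ \cite{Ko,Ro}, so $s+t\leq0$ occurs too. Some hypothesis on $V$ is needed in (1): for $g=1$, the boundary of a neighbourhood of an Abel--Jacobi fibre is a separating circle correspondence in every K\"ahler class.
\end{Rk}

\subsection{The standard cut}\label{stdcut}
Let $C$ have one node, obtained by gluing $p,q\in\bar\Sigma$. By \cite[Section 3.2]{P1}, the normalisation $\nu\colon\tM\to X_0$ is the blow-up of $\sym^n(\bar\Sigma)$ along $p+q+\sym^{n-2}(\bar\Sigma)$. The divisors $Z_\pm$ are the proper transforms of $p+\bar M$ and $q+\bar M$, and they are glued by the identity of $\bar M$.

Let $\bar\eta,\bar\theta$ be the classes pulled back from $\sym^n(\bar\Sigma)$, and let $E$ be the exceptional divisor. Both $Z_\pm$ have class $Z=\bar\eta-E$. The bundle $\K$ agrees with $K_{\X/\Delta}$ on subschemes missing the node, hence outside codimension two, hence everywhere. By adjunction $\nu^*\K=K_{\tM}(Z_++Z_-)$. Together with \eqref{mac} this gives
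\begin{equation}\label{classes}
c_1(\tM)=r\bar\eta-\bar\theta+Z,\qquad \nu^*\eta=\bar\eta,\qquad\nu^*\theta=\bar\theta+Z .
\end{equation}
Note that $Z$ restricts to zero on $Z_\pm$.

Let $e$ be the class of a fibre of $E\to\sym^{n-2}(\bar\Sigma)$. These fibres are the only curves in the class $e$. They are regular, with normal bundle $\OO^{n-2}\oplus\OO(-1)$. The fibre over $D'$ meets $Z_\pm$ once each, at the points $D'+q$ and $D'+p$ of $\bar M$. Writing $i_\pm$ for the inclusions of $Z_\pm$, we obtain the genus zero Gromov--Witten invariants
\begin{equation}\label{einv}
\langle i_{-*}a,\,i_{+*}b\rangle_e=\int_{\bar M}\eta\,ab,\qquad a,b\in H^{\mathrm{ev}}(\bar M).
\end{equation}

In any cut $M_V$, a class $A$ with $A\cdot Z_\pm=1$ is represented by a surface which meets each of $Z_\pm$ once, in a normal disc. In $M$ this becomes a surface bounded by two fibres of $\rho$. Joining them by a cylinder of fibres gives a cycle $\widehat A$ in $M$. The cylinder has zero area, and the rotation vector field vanishes simply along $Z_\pm$. Hence
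\begin{equation}\label{close}
\omega(A)=\omega(\widehat A),\qquad c_1(A)=c_1(\widehat A)+2 .
\end{equation}

\begin{proof}[Proof of Theorem B(2)]
By Lemmas \ref{vc}--\ref{cut}, the cut $M_V$ is a symplectic deformation of $\tM$, and the cycles $\widehat A$ can be carried along the deformation. By \eqref{classes}, $\eta(\widehat e\,)=0$ and $\theta(\widehat e\,)=1$, so $e$ has area $t$ in $M_V$. It has a non-zero invariant by \eqref{einv}. Hence $t>0$.

If $g\leq2n-2$, a pencil on $\Sigma$ shows that $s>0$. Suppose $g=2n-1$. Deform $(\bar\Sigma,p,q)$ to the triple used for $s\leq0$ in the proof of Theorem A. The pencils of degree $n$ on $\bar\Sigma$ then form a finite, non-empty set of lines missing the centre of the blow-up. They are all the stable spheres in their class $\ell$. The normal bundle of a pencil $|F|$ is the kernel of the surjection $H^1(\OO)\otimes\OO\to H^1(F)\otimes\OO(1)$. It has no cohomology, because the Petri map is bijective. So the invariant of $\ell$ is positive. By \eqref{classes}, $\eta(\widehat\ell\,)=\theta(\widehat\ell\,)=1$, and therefore $s+t>0$.
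\end{proof}

\subsection{Topology of a non-separating correspondence}
For the rest of this section we assume the hypotheses of Theorem B(1), so that $r\geq1$. Since $g\leq2n-2$, we have $s>0$. We suppose that $t\leq0$ and seek a contradiction.

\begin{Lem}\label{cone}
For $t\leq0$, the class $s\eta+t\theta$ is K\"ahler on $\sym^n(\Sigma)$ if and only if $s+ngt>0$.
\end{Lem}

\begin{proof}
This is known \cite{Pa}; we recall the reason. The small diagonal has area $ns+n^2gt$. Conversely, let $u_i\colon\Sigma^n\to\mathrm{Jac}(\Sigma)$ be the Abel--Jacobi maps of the factors, and let $\Theta$ be the flat K\"ahler form. Then
\[ n\sum_iu_i^*\Theta-\Big(\sum_iu_i\Big)^*\Theta=\sum_{i<j}(u_i-u_j)^*\Theta\geq0 . \]
So $ng\eta-\theta$ is nef, while $\eta$ is ample.
\end{proof}

The condition does not involve the complex structure of $\Sigma$. By Moser's lemma we may therefore change that structure at will. The lemma also shows that $s\eta+t\theta$ is K\"ahler on $\sym^n(\bar\Sigma)$.

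Coorient $V$ and let $\alpha_1\in H^1(M;\mathbb Z)$ be its dual class. It is primitive because $V$ is connected and non-separating. So it is dual to a non-separating circle on $\Sigma$, which we take as $L$. Complete it to a symplectic basis $\alpha_i,\beta_i$, and put
\[ \theta'=\sum_{i\geq2}\alpha_i\beta_i=\theta-\alpha_1\beta_1 . \]

\begin{Lem}\label{top}
Orient the fibre $f$ of $\rho$ by $\omega$ and the coorientation. Then $\beta_1(f)=1$, and the other basis elements vanish on $f$. The bundle $\rho$ is trivial. The restrictions of $\alpha_i,\beta_i$ $(i\geq2)$ to $V$ are pulled back from a basis of $H^1(\bar M;\R)$.
\end{Lem}

\begin{proof}
For $\xi\in H^1(M)$, integration over the fibre gives
\[ \int_M\alpha_1\,\xi\,\omega^{n-1}=\xi(f)\int_{\bar M}\bar\omega^{n-1}. \]
The pairing $(\xi',\xi)\mapsto\int_M\xi'\xi\,\omega^{n-1}$ is invariant under the mapping class group, so it is a multiple of the intersection form of $\Sigma$. The multiple is $\frac1g\int_M\theta\,\omega^{n-1}$. By \eqref{mac} this equals $\int_{\bar M}\bar\omega^{n-1}$, which is positive. So $\xi(f)=\int_\Sigma\alpha_1\xi$, which is the first assertion. The Gysin sequence then shows that $\rho$ has Euler class zero, and that classes vanishing on $f$ come from $\bar M$.

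If $\xi|V=0$ then $\alpha_1\xi=0$, so $\xi$ is a multiple of $\alpha_1$. The $2g-2$ classes in question are therefore independent on $\bar M$, and form a basis.
\end{proof}

\begin{Lem}\label{gap}
A spherical class $A$ in $M_V$ with $A\cdot Z_\pm=1$ and positive area has $c_1(A)\geq r+1$.
\end{Lem}

\begin{proof}
By Lemma \ref{top}, the classes $\alpha_i,\beta_i$ with $i\geq2$ descend to the space obtained from $M$ by collapsing the fibres of $\rho$. There $\widehat A$ becomes the image of the spherical class $A$, so $\theta'(\widehat A)=0$. Also $\alpha_1\beta_1(\widehat A)=\beta_1(f)=1$. Hence $\theta(\widehat A)=1$. With $m=\eta(\widehat A)\in\mathbb Z$, formulae \eqref{mac} and \eqref{close} give
\[ \omega(A)=ms+t,\qquad c_1(A)=mr+1 . \]
As $t\leq0<s$, positive area forces $m\geq1$.
\end{proof}

\subsection{Pieces of the cyclic cover}

\begin{Lem}\label{neck}
For some complex structure on $\Sigma$ and some $R\in\R$, there is a positive form $\omega_1$ on $M$ in the class $[\omega]+R\alpha_1\beta_1$ which admits a circle correspondence $V_0$ dual to $\alpha_1$. Its cut is $\tM$ with a positive form, and Lemma \ref{top} holds for $V_0$.
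\end{Lem}

\begin{proof}
Take a one-node degeneration $\mathcal C$ along $L$. The basis elements other than $\beta_1$ vanish on $L$, so they come from maps $\mathcal C\to S^1$. Multiplying over the points of a subscheme extends them to $\X$. On $\tM$ we then have $\nu^*\alpha_1=0$ and $\nu^*\theta'=\bar\theta$. By \eqref{classes}, the class
\[ s\eta+t\theta'+\delta(\theta-\theta')\in H^2(\X;\R) \]
pulls back to $s\bar\eta+t\bar\theta+\delta(\bar\eta-E)$. This is K\"ahler on the blow-up for small $\delta>0$. By Lemma \ref{currents} in the appendix, the class has a positive representative on $\X$ over a small disc.

Make this form a product near $S$, using Lemma \ref{product} and Proposition \ref{local}. Let $\omega_1$ be its restriction to $X_\epsilon$, and $V_0$ the vanishing cycle. Then $R=\delta-t$, and Lemma \ref{cut} identifies the cut. The primitive class $\alpha_1$ vanishes on $M\setminus V_0$, so it is dual to $V_0$ for one of the coorientations. The reduced class is $s\eta+t\theta$. The proof of Lemma \ref{top} applies because $\alpha_1[\omega_1]^{n-1}=\alpha_1[\omega]^{n-1}$.
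\end{proof}

We use this complex structure from now on, so that $\omega$ and $\omega_1$ are both positive. Let $\widehat M$ be the infinite cyclic cover defined by $\alpha_1$, with deck transformation $T$. Choose $h\colon\widehat M\to\R$ with $h\circ T=h+1$. Representing $\beta_1$ by a closed form, write $\omega_1-\omega=R\,dh\wedge\beta_1+d\gamma$ with $\gamma\in\Omega^1(M)$. For $\chi\colon\R\to[0,1]$, put
\[ \omega_\chi=\omega+R\chi(h)\,dh\wedge\beta_1+d(\chi(h)\gamma)=(1-\chi)\omega+\chi\omega_1+\chi'\,dh\wedge\gamma . \]
This form on $\widehat M$ is cohomologous to $\omega$. It is positive when $|\chi'|$ is uniformly small, as we shall always assume.

A \emph{neck} is a lift of $V$ near which $\chi=0$, or a lift of $V_0$ near which $\chi=1$. Each neck separates the two ends of $\widehat M$. Cutting along two disjoint necks gives a closed symplectic manifold $Y$, which we call a \emph{piece}. It has divisors $Z_-$ and $Z_+$ at its lower and upper ends. The manifolds $M_V$ and $\tM$ are examples.

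By Lemma \ref{top}, the classes $\alpha_i,\beta_i$ with $i\geq2$ descend to every piece. The class $\beta_1$ has opposite residues $\pm1$ along $Z_\pm$, so these divisors have the same real cohomology class $Z$. Since $\alpha_1=0$ on $\widehat M$, the class
\[ r[\omega_\chi]-s\,c_1(Y)-(rt+s)\theta' \]
vanishes on the complement of $Z_\pm$, and is thus a multiple of $Z$. Also $\theta'$ vanishes on spheres. It follows that spherical classes with $A\cdot Z=0$ have area $\frac sr c_1(A)$, and those with $A\cdot Z=1$ have area $\frac sr c_1(A)$ plus a constant.

\subsection{Transfer operators}
For a piece $Y$, define $\Phi_Y\colon H^{\mathrm{ev}}(Z_-;\R)\to H^{\mathrm{ev}}(Z_+;\R)$ using genus zero, two-point Gromov--Witten invariants:
\[ \int_{Z_+}\Phi_Y(a)\,b=\sum_{A\cdot Z=1}\langle i_{-*}a,\,i_{+*}b\rangle_A^Y . \]
The dimension formula bounds $c_1(A)$ for the non-zero terms, hence their area. So the sum is finite. It is unchanged by symplectic deformation.

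Let $\Lambda$ be the even part of the exterior algebra on $\alpha_i,\beta_i$ $(i\geq2)$. It acts on the cohomology of each $Z_\pm$.

\begin{Lem}\label{transfer}
\begin{enumerate}
\item The contribution of $A$ to $\Phi_Y$ has degree $4-2c_1(A)$.
\item $\Phi_Y$ is $\Lambda$--linear.
\item If a neck divides a piece into a lower piece $Y$ and an upper piece $Y'$, the operator of the whole is $\Phi_{Y'}\Phi_Y$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The moduli space has real virtual dimension $2n+2c_1(A)-2$, and each $i_{\pm*}$ raises degree by $2$.

(2) The domains of the stable maps are simply connected. So the two evaluation maps become homotopic after composition with any map $Y\to S^1$, and they agree on $H^1(Y)$.

(3) We use the symplectic sum formula \cite{LR,IP}, in genus zero and for intersection number one with the divisor $\bar M$ along which the sum is taken. Let $u$, $u'$ be even classes dual to cycles in $Y$, $Y'$ which miss this divisor. Sum all invariants over curve classes, weighted by area in a Novikov field. The formula states that
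\[ \langle u,u'\rangle^{Y\#Y'}=(\mathcal R_Yu,\ \mathcal R_{Y'}u'). \]
Here $\mathcal R_Yu\in H^{\mathrm{ev}}(\bar M)$ records the relative invariants of spheres with constraint $u$ and one transverse contact. The symmetric pairing $(\cdot,\cdot)$ depends only on the divisor and its normal bundle.

To pass to absolute invariants, put $\Psi a=\mathcal R_{\bar M\times S^2}(i_*a)$, where $i$ is the inclusion of a second copy of $\bar M$. The two-point invariants of $\bar M\times S^2$ in section classes give the Poincar\'e pairing, by the product formula. Taking both summands to be $\bar M\times S^2$, we get $(\Psi a,\Psi b)=\int ab$. So $\Psi$ takes Poincar\'e dual bases $a_j$, $a^j$ to dual bases for $(\cdot,\cdot)$. Taking just one summand to be $\bar M\times S^2$, we get $\langle u,i_*a\rangle^Y=(\mathcal R_Yu,\Psi a)$. Therefore
\[ \langle u,u'\rangle^{Y\#Y'}=\sum_j\langle u,i_*a_j\rangle^Y\,\langle i_*a^j,u'\rangle^{Y'} . \]
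For pieces these three series are finite, and we may set the Novikov variable equal to $1$.
\end{proof}

\begin{Lem}\label{standard}
The operator $\Phi_0=\Phi_{\tM}$ is not nilpotent. If $r=1$, then $\Phi_0(1)=1+\eta$.
\end{Lem}

\begin{proof}
We compute with the integrable complex structure. A stable sphere in a class $A$ with $A\cdot Z=1$ has $m=\bar\eta(A)\geq0$, and $c_1(A)=mr+1$ by \eqref{classes}. If $m=0$ then $A=e$, which by \eqref{einv} contributes multiplication by $\eta$.

Every rational curve lies in a fibre of $\tM\to\mathrm{Pic}^n(\bar\Sigma)$. A general fibre $Q$ is the blow-up of $\PP^r$ along a $\PP^{r-2}$, the latter being empty if $r=1$. It has trivial normal bundle. It meets $Z_\pm$ in the proper transforms of two hyperplanes, and these are general Abel--Jacobi fibres $\PP^{r-1}\subset\bar M$. For $0\leq j\leq r-1$, let $P_j\neq0$ be the class dual to a linear $\PP^j$ in such a fibre.

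The contribution of $A$ to $\Phi_0(P_j)$ is dual to a cycle of complex dimension $j-1+mr$ in $Q\cap Z_+=\PP^{r-1}$. So for $j\geq1$ only $m=0$ contributes, and $\Phi_0(P_j)=\eta P_j=P_{j-1}$. For $j=0$ only $m=1$ contributes. General points of the two hyperplanes are joined by exactly one stable sphere with $m=1$, namely the line through them, and it is regular. Hence $\Phi_0(P_0)=P_{r-1}$. Thus $\Phi_0$ permutes the $P_j$ cyclically.

If $r=1$, degrees give $\Phi_0(1)=c+\eta$ for some $c\in\R$. Now $\bar M$ has complex dimension $g-1$, and $P_0$ is a non-zero multiple of $\theta^{g-1}\in\Lambda\cdot1$. By $\Lambda$--linearity $\Phi_0(P_0)=cP_0$, so $c=1$.
\end{proof}

\subsection{Proof of Theorem B(1)}
Fix lifts of $V$ and $V_0$, denoted by the same letters, and choose $a$ with $V\subset\{|h|<a\}$. For $k\geq0$, take $\chi$ equal to $0$ on $[-a,k+a]$ and to $1$ outside $[-b,k+b]$. Here $b$ is large, and the two transitions are independent of $k$ up to translation. Choose $N$ so large that $h<-b$ on $T^{-N}V_0$ and $h>b$ on $T^NV_0$.

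Consider the piece between $T^{-N}V_0$ and $T^{k+N}V_0$. The necks $V,TV,\dots,T^kV$ divide it into $k$ copies of $M_V$ and two end pieces $Y_\pm$ which do not depend on $k$. On the other hand, we may deform $\chi$ linearly to the constant $1$ without changing it near the two ends. The piece then divides into $k+2N$ copies of $\tM$. Writing $\Phi=\Phi_{M_V}$, Lemma \ref{transfer}(3) gives
\begin{equation}\label{key}
\Phi_{Y_+}\,\Phi^k\,\Phi_{Y_-}=\Phi_0^{\,k+2N}\qquad\text{for all }k\geq0 .
\end{equation}
By Lemmas \ref{gap} and \ref{transfer}(1), every term of $\Phi$ has degree at most $2-2r$.

If $r\geq2$, then $\Phi$ strictly lowers degree, so it is nilpotent. By \eqref{key}, so is $\Phi_0$. This contradicts Lemma \ref{standard}.

If $r=1$, put $d=g-1=n-1\geq1$. On the reduced space of each neck consider
\[ F=\Lambda^{2d-2}\cdot H^{\mathrm{ev}}(\bar M). \]
By Lemma \ref{top}, and because $\theta^d\neq0$, we have $F=(\Lambda^{2d-2}\oplus\Lambda^{2d})\cdot1$. All our operators are $\Lambda$--linear, so they carry $F$ into $F$. Since $\Phi$ does not raise degree, $\Phi(1)=c$ is a constant, and $\Phi$ acts on $F$ as the scalar $c$. The cases $k=0,1$ of \eqref{key} now give
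\[ \Phi_0^{2N+1}=c\,\Phi_0^{2N}\quad\text{on }F. \]
By Lemma \ref{standard}, $\Phi_0$ acts on $F$ as multiplication by $1+\eta$, which is invertible. So $1+\eta$ acts on $F$ as the scalar $c$. This is false, since $\theta^{d-1}\in F$ and $\eta\,\theta^{d-1}\neq0$. Hence $t>0$.\qed

\section{Relations between the correspondences}

Fix $s,t>0$ and $r\in\mathbb Z$. Surfaces now carry a base point $z$, which circles avoid and diffeomorphisms preserve. Put $M(\Sigma)=\sym^n(\Sigma)$ with $n=g-1+r$, regarded as empty if $n<0$. Write $\Sigma_L$ for the result of surgery on $L$. A Moser isotopy is determined only up to flux, so Hamiltonian statements need a normalisation. Ours, given in Section \ref{flux}, makes $M(\Sigma)$ well defined up to symplectomorphisms which are canonical up to Hamiltonian isotopy.

\begin{ThmC}
With this normalisation, the vanishing cycle of a non-separating circle $L$ defines a Hamiltonian isotopy class of correspondences $\hV_L$ from $M(\Sigma)$ to $M(\Sigma_L)$, natural under diffeomorphisms and isotopies. These classes have the following properties.
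\begin{enumerate}
\item If $L_1,\dots,L_k$ are disjoint with connected complement, the Hamiltonian isotopy class of $\hV_{L_k}\circ\dots\circ\hV_{L_1}$ is independent of their order. If $n=k$, it is represented in a suitable model of $M(\Sigma)$ by the torus $L_1\times\dots\times L_k$.
\item For two such circles and suitable representatives, the composites $\hV_{L_2}\circ\hV_{L_1}^T$ and $\hV_{L_1}^T\circ\hV_{L_2}$ from $M(\Sigma_{L_1})$ to $M(\Sigma_{L_2})$ are embedded and equal.
\item Suppose $L$ and $L'$ meet transversely in one point. For suitable representatives, $\hV_{L'}\circ\hV_L^T$ is embedded. It is the graph of the symplectomorphism induced by a diffeomorphism $\Sigma_L\to\Sigma_{L'}$ which is the identity outside a regular neighbourhood of $L\cup L'$.
\end{enumerate}
\end{ThmC}

The superscript $T$ denotes transposition. Sliding $L_2$ over $L_1$ is an isotopy in $\Sigma_{L_1}$, so (1) also gives invariance under handleslides away from $z$.

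\subsection{Normalising the flux}\label{flux}
We use a variant of the balancing condition described in \cite{Au}.

\begin{Defn}
Let $P$ be the principal $T^2$--bundle formed by the circle bundles of $\HH$ and $\K$. A \emph{potential} is a one--form
\[ \lambda=(s+rt)\lambda_{\HH}+t\lambda_{\K} \]
on $P$ for which $d\lambda$ is positive. Here $\lambda_{\HH}$ and $\lambda_{\K}$ are connection forms, scaled so that their derivatives are Chern forms. A fibred correspondence is \emph{exact} if it is equipped with a bundle map $\tilde\rho\colon P|V\to\bar P$ over $\rho$ such that $\lambda-\tilde\rho^*\bar\lambda$ is the derivative of a function on $V$.
\end{Defn}

Potentials form a convex set. Since $t\neq0$, every positive form in the class $s\eta+t\theta$ has one. Composites of exact correspondences are exact.

\begin{Lem}\label{ham}
For fixed potentials, a smooth path of exact fibred correspondences is induced by a Hamiltonian isotopy of $M$.
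\end{Lem}

\begin{proof}
Choose diffeomorphisms $f_\tau\colon V_0\to V_\tau$ with $\rho_\tau f_\tau=\rho_0$, and lift them to bundle maps with $\tilde\rho_\tau\tilde f_\tau=\tilde\rho_0$. Then $\tilde f_\tau^*\lambda-\tilde\rho_0^*\bar\lambda$ is exact for all $\tau$. Differentiating, we find that $\omega(\dot f_\tau,\cdot)$ restricts to an exact form $dH_\tau$ on $V_\tau$. Extend $H_\tau$ to $M$ so that $dH_\tau=\omega(\dot f_\tau,\cdot)$ on all of $TM|V_\tau$. Its flow extends $f_\tau$.
\end{proof}

Parallel transport in a family carrying a potential is exact, by Cartan's formula. A \emph{model} of $M(\Sigma)$ is a choice of complex structure and potential, and the space of models is contractible. Lemma \ref{ham}, applied with $V=M$, therefore shows that any two models are identified canonically up to Hamiltonian isotopy.

In the setting of Proposition \ref{local}, $\HH$ restricts on $S$ to the corresponding bundle for $\widetilde C$. So does $\K$. Indeed, for $I_D=\mathfrak c\cdot\OO(-D')$ there is an exact sequence
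\[ 0\to\omega_{\widetilde C}|_{D'}\to\omega_C|_D\to\omega_C/\mathfrak c\,\omega_C\to0 \]
whose last term is independent of $D'$. The same holds for partial normalisations and in families. These isomorphisms are holomorphic, so on a compact connected fibre they are unique up to constants. Thus a potential on $\X$ induces one on $S$.

For one node, the vanishing cycle is exact. To see this, identify $P|W$ with the pullback of $P|S$, where $W$ is as in Lemma \ref{vc}. The difference of the potentials is then a closed one--form on $W$ which vanishes on its deformation retract $S$.

\subsection{Proof of Theorem C}
To define $\hV_L$, choose a one-node family with a potential, and a diffeomorphism $\Sigma\to C_\epsilon$ taking $L$ to the vanishing circle. These choices form a connected set once we allow the base to shrink. The marked central fibre ranges over the Teichm\"uller space of $(\Sigma_L,z,p,q)$. The family is a disc transverse to the discriminant in its Kuranishi space. The remaining ambiguity in the marking is a power of the Dehn twist about $L$, and this is realised by moving $\epsilon$ around $0$.

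Along a path of choices, Lemma \ref{vc} and parallel transport give a path of exact correspondences between fixed models. By Lemma \ref{ham}, the Hamiltonian isotopy classes of $\hV_L$ and of the composites in (1) are well defined. They are natural by construction. It is now enough to check each relation for one set of representatives.

\emph{Proof of (1).} Take a curve with $k$ nodes and vanishing circles $L_i$. For $I\subset\{1,\dots,k\}$, let $S_I\subset\X$ be the locus where the ideal is non-invertible at the nodes in $I$. It is smooth by $(*)$, and lies over $\{b_i=0,\ i\in I\}$. As in Proposition \ref{local}, the conductor identifies it with the Hilbert scheme of $n-|I|$ points on the family normalised at these nodes. Let $M_I$ be its fibre over the point with $b_j=\epsilon$ for all $j\notin I$. Varying one such $b_j$ gives a nodal degeneration of $M_I$, whose vanishing cycle represents $\hV_{L_j}$ from $M_I$ to $M_{I\cup\{j\}}$.

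By Proposition \ref{local} and Lemma \ref{product}, we can choose the potential so that, near $S$, the manifold $\X$ is the symplectic product $S\times\C^{2k}$, with
\[ \pi=(x_1y_1,\dots,x_ky_k),\qquad S_I=\{x_i=y_i=0\text{ for }i\in I\}. \]
By $(*)$, the distance estimate of Lemma \ref{vc} holds uniformly for all these degenerations. So, for small $\epsilon$, trajectories which start or end in a fixed smaller neighbourhood of $S$ stay in the product region. There the $j$th vanishing cycle is $\{|x_j|=|y_j|\}$, and its projection sets $x_j=y_j=0$. In every order, the composite is therefore
\[ S\times\prod_j\{x_jy_j=\epsilon,\ |x_j|=|y_j|\}\longrightarrow S . \]
If $n=k$, then $S$ is a point, and we may take $\phi_j(D)$ to be the point of $D$ near $c_j$. The composite is then the product of the vanishing circles.

\emph{Proof of (2).} Use the same representatives. The hypersurface $V_{L_j}$ lies within $O(\epsilon^{1/2})$ of $S_{\{j\}}$. So $V_{L_1}\cap V_{L_2}$ lies close to $S$, and is the transverse intersection $S\times S^1\times S^1$ of the product model. It embeds in $M_{\{1\}}\times M_{\{2\}}$ by
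\[ (w,\varphi_1,\varphi_2)\mapsto\big((w,\varphi_2),(w,\varphi_1)\big). \]
The image is the fibre product over $S$ of the two lower vanishing cycles, which is the other composite.

\emph{Proof of (3).} Take a curve with one cusp. Choose the potential so that, near $S$, the manifold $\X$ is the symplectic product $S\times\C^3$, with
\[ \pi(w;x,y,a)=(a,\ y^2-x^3-ax). \]
Over a small base, the whole critical locus lies in this region and equals $S\times\{(u,0,-3u^2)\}$. The curves over the $u$--line are $y^2=(x-u)^2(x+2u)$ near the cusp. They are simultaneously normalised by adjoining $y/(x-u)$. The conductor $(x-u,y)$ identifies the critical locus with the relative $\sym^{n-1}$ of the normalised family.

Fix a small $u_0>0$ and restrict to the line $a=-3u_0^2$. It contains two nodal fibres, at $b=\pm2u_0^3$. In $\C^2$, transport along the real $b$--axis preserves $\R\times\R$ and $\R\times i\R$, because these are the fixed sets of anti-holomorphic isometries covering complex conjugation. So the two vanishing circles at $b=0$ are the oval with $y$ real over $-\sqrt3u_0\leq x\leq0$ and the oval with $y$ imaginary over $0\leq x\leq\sqrt3u_0$. They meet transversely, at the origin only. By the classification of surfaces we may mark the fibre so that they are $L$ and $L'$.

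The two vanishing cycles in $\X$ are the products of $S$ with these ovals. Their composite is thus embedded, and is the graph of $(w,-u_0)\mapsto(w,u_0)$. This map is also parallel transport inside the critical locus along $-u_0\leq u\leq u_0$, since the form there is a product. Hence it represents the identification given by the family of normalised curves. Outside the neighbourhood of the cusp, the family of curves is smoothly trivial over the whole base. So this identification is the one in the statement.\qed

\appendix
\section{Positive forms on the relative Hilbert scheme}

The class used in Lemma \ref{neck} need not be of type $(1,1)$ on the smooth fibres, so ampleness cannot be used to represent it. We use instead the duality argument of Sullivan \cite{Su} and Harvey--Lawson \cite{HL}.

\begin{Lem}\label{currents}
Let $\X\to\Delta$ be the relative Hilbert scheme of a one-node degeneration, and let $c\in H^2(\X;\R)$. If $\nu^*c$ is K\"ahler on $\tM$, then $c$ has a positive representative over a smaller disc.
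\end{Lem}

\begin{proof}
Choose a representative $\Omega_0$ and a hermitian metric. Two--forms then define continuous functions on the compact space of complex lines in $T\X|X_0$. It suffices to make some $\Omega_0+d\gamma$ positive on this space. Suppose that this is impossible. The Hahn--Banach theorem gives a non-zero positive measure on the space which annihilates exact forms and is non-positive on $\Omega_0$. It defines a non-zero closed positive current $\Gamma$ of bidimension $(1,1)$, supported in $X_0$, with $\Gamma(\Omega_0)\leq0$.

We use two facts from \cite[Chapter III, Section 2]{De}. A closed positive current supported in a complex submanifold comes from such a current on that submanifold. A closed positive current of finite mass on the complement of an analytic subset extends by zero to a closed positive current (Skoda--El Mir).

By the second fact, the parts of $\Gamma$ on $S$ and off $S$ are each closed. By the first, they are currents on $S\cong Z_+$ and on $X_0\setminus S=\tM\setminus(Z_+\cup Z_-)$. The latter has finite mass, because $\nu$ is an immersion, and so it extends to $\tM$. Thus $\Gamma=\nu_*\widetilde\Gamma$ for a non-zero closed positive current $\widetilde\Gamma$ on $\tM$. But then $\Gamma(\Omega_0)=\langle\widetilde\Gamma,\nu^*c\rangle>0$, a contradiction.
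\end{proof}

\end{document}
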